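# Transitive groups with primitive subconstituents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite non-regular primitive group is extremely primitive if a point stabilizer acts primitively on each of its orbits, and these groups have been classified. We remove the assumption that the group is primitive. We determine all transitive actions of almost simple groups in which every subconstituent is primitive. For an arbitrary transitive group whose subconstituents are finite and primitive, we show that the normal closure of a point stabilizer induces an extremely primitive group, apart from two degenerate cases, three infinite families and two sporadic examples.

## 1. Introduction

Let $G\le{\rm Sym}(\Omega)$ be a transitive group with point stabilizer $H$. The *subconstituents* of $G$ are the groups induced by $H$ on its orbits. Following Pasechnik and Praeger [PP], we say that $G$ has *primitive subconstituents* if they are all primitive, where degree $1$ is allowed. Equivalently, any two distinct conjugates of $H$ meet in a maximal subgroup of each. The finite non-regular primitive groups with this property are the *extremely primitive* groups. An imprimitive example is ${\rm Co}_3$ acting on the $552$ cosets of ${\rm McL}$.

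The primitive case, first considered by Manning [Man], is now settled. Mann, Praeger and Seress [MPS] reduced it to almost simple and affine groups. Burness, Praeger and Seress [BPS1, BPS2] treated classical, alternating and sporadic socles, and Burness and Thomas [BT] treated the exceptional groups of Lie type. Burness and Lee [BL] completed the affine case, and the list of soluble examples was corrected by Lee and Verret [LV].

For transitive groups, the closest earlier work is [PP], which extends a theorem of Isaacs and gives structural results on the normal closure of $H$. To our knowledge there is no classification in this generality. Our first theorem provides one, and it does not require $G$ to be finite.

**Theorem 1.** *Let $G$ be a transitive group with point stabilizer $H$, and assume that every subconstituent is finite and primitive. Set $N=\langle H^G\rangle$ and $Z=Z(N)$. Then one of the following holds:*

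1. *$H$ is trivial or has prime order.*
2. *$N$ is an elementary abelian $p$-group and $|N:H|=p$.*
3. *$N$ induces a finite extremely primitive group on the cosets of $HZ$.*
4. *$N$ is finite, $H\cap Z=1$ and $(N/Z,HZ/Z)$ is one of the pairs in Table 1.*

| $N$ | $H$ | $N_N(H)$ | Conditions |
|---|---|---|---|
| socle ${\rm L}_2(q)$ | $E{:}L$ | Borel subgroup | Remark 1(a) |
| ${\rm Sym}_{2m}$ | $({\rm Alt}_m\times{\rm Alt}_m).2^2$ | ${\rm Sym}_m\wr{\rm Sym}_2$ | $m\ge5$ odd, Remark 1(b) |
| ${\rm Sp}_d(2)$ | $\Omega_d^\pm(2)$ | ${\rm O}_d^\pm(2)$ | $d\ge6$ |
| ${\rm HS}$ | ${\rm U}_3(5)$ | ${\rm U}_3(5).2$ | |
| ${\rm Co}_3$ | ${\rm McL}$ | ${\rm McL}.2$ | |

*Table 1. The additional pairs $(N,H)$*

For almost simple groups we obtain a necessary and sufficient condition.

**Theorem 2.** *Let $G$ be a finite almost simple transitive group with socle $T$ and point stabilizer $H$. Then $G$ has primitive subconstituents if and only if one of the following holds:*

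1. *$H$ is trivial or has prime order.*
2. *$G=TN_G(H)$, and $(TH,H)$ is either an extremely primitive pair from [BT, Table 1] or a pair in Table 1 above.*
3. *$G\ne TN_G(H)$, and $(T,H)$ is one of*
$$({\rm Alt}_6,{\rm Alt}_5),\ ({\rm Alt}_6,{\rm Sym}_5),\ ({\rm L}_2(11),{\rm Alt}_5),\ ({\rm M}_{12},{\rm M}_{11}),\ ({\rm HS},{\rm U}_3(5).2).$$

In particular, [BT, Theorem 1] extends from maximal subgroups to all core-free subgroups. Throughout, we regard $G_2(2)'$ and ${}^2G_2(3)'$ as classical groups.

**Corollary 3.** *Let $G$ be an almost simple transitive group with socle of exceptional Lie type and point stabilizer $H$ of composite order. Then $G$ has primitive subconstituents if and only if $(G,H)$ is $(G_2(4),{\rm J}_2)$, $(G_2(4).2,{\rm J}_2)$ or $(G_2(4).2,{\rm J}_2.2)$.*

**Remark 1.**

(a) In the first row of Table 1, $N$ acts on $\mathbb F_q\cup\{\infty\}$ and $E$ is the translation group. The subgroup $L$ satisfies $1<L<N_{0,\infty}$ and $N={\rm L}_2(q)L$. It is normal in $N_{\{0,\infty\}}$ and irreducible on $E$.

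(b) In the second row, $H$ consists of the even permutations fixing both blocks and the odd permutations interchanging them.

(c) Outside the almost simple case, we do not determine $Z$, nor how the actions of $N$ on its various orbits are linked. Both can be nontrivial. Examples are ${\rm SL}_2(q)$ with $q$ odd and $H=E{:}L$ for an irreducible $L\neq1$ of odd order, and the imprimitive wreath product $X\wr{\rm Sym}_k$ with $X$ extremely primitive.

The proof reduces to a primitive group in which a *proper* normal subgroup $H$ of the point stabilizer is primitive on each of its orbits. The known classification does not apply here, because a suborbit may split into several $H$-orbits. We use two general restrictions on a nonabelian socle $S$ of $H$. First, $S$ lies in a unique maximal subgroup of $T$ (Lemma 4.1). Second, in the cases that matter, $|C_{{\rm Aut}(T)}(S)|$ is coprime to $|S|$ (Proposition 4.2). As in [BPS1, BPS2, BT], small stabilizers are removed by published results on bases. No new machine computation is needed.

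**Notation.** We follow [KL] for simple groups and Aschbacher classes. Groups act on the right, and ${\rm Fix}(X)$ is the set of fixed points of $X$. Facts about individual small groups are taken from [At].

**Organisation.** Section 2 contains the quoted results, the examples and the reduction. Section 3 treats the case where ${\rm soc}(H)$ is abelian. Section 4 develops the tools for the nonabelian case, which are applied in Sections 5–7. The main theorems are deduced in Section 8.

## 2. Preliminaries

### 2.1. Quoted results

**Theorem 2.1** ([PP, Theorem 1]). *Let $G$ be a transitive group with primitive subconstituents and point stabilizer $H$. If $\langle H^G\rangle$ is not a product of two point stabilizers, then $H$ is faithful on each finite orbit of length greater than $1$.*

**Theorem 2.2** (the $Z_p^*$-theorem, [Gl, GR]). *Let $X$ be a finite group with $O_{p'}(X)=1$. Every noncentral element of order $p$ in $X$ commutes with one of its other conjugates.*

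A subgroup $Q$ of $P\in{\rm Syl}_p(T)$ is *strongly closed* if $x^T\cap P\subseteq Q$ for all $x\in Q$. The next statement is read off from the classification of these subgroups in [Fo] for $p=2$ and in [FF] for odd $p$.

**Theorem 2.3.** *Let $T$ be a finite nonabelian simple group and $P\in{\rm Syl}_p(T)$. If $1<Q<P$ is strongly closed, then $\Omega_1(Z(P))$ is contained in $Q$ and is itself strongly closed.*

**Theorem 2.4** ([HKS] for (i), [BDDKLS, Sa] for (ii)). *Let $N$ be an almost simple group with socle $T$, acting flag-transitively on a finite linear space with more than one line.*

*(i) If lines have two points, and a point stabilizer has an abelian normal subgroup regular on the other points, then $T={\rm L}_2(q)$ acts on the projective line.*

*(ii) If lines have at least three points, then either $N$ acts $2$-transitively on a Desarguesian projective space, a Hermitian unital or a Ree unital, or else $T={\rm L}_2(q)$ with $q$ even, point stabilizer $D_{2(q+1)}$ and $q+1$ lines on each point.*

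We call $K<T$ *base-two* if $K\cap K^g=1$ for some $g\in T$. An element $x$ lies in a random conjugate of $K$ with probability $|x^T\cap K|/|x^T|$. Hence $K$ is base-two if every nontrivial class of $T$ has more than $|K|^2$ elements.

### 2.2. The examples

**Lemma 2.5.** *For each pair in Table 1, the action of $N$ on the cosets of $H$ has primitive subconstituents.*

*Proof.* Let $M=N_N(H)$. It suffices to show that $H^g\cap M\le H$ for all $g\in N$, and that $H$ is primitive on each of its orbits on the cosets of $M$.

In the first row, the conjugates of $H$ fixing $\infty$ and $0$ both meet $N_{0,\infty}$ in $L$, which is maximal in $H$.

In the second row, $m$ is odd, so an element of $M$ interchanges the blocks exactly when all its cycles have even length. Thus membership of $H$ depends only on cycle type. Moreover, $H$ contains ${\rm Alt}_m\wr{\rm Sym}_2$, which acts on each nontrivial suborbit in a primitive product action of degree $\binom mi^2$, with $1\le i<m/2$.

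In the third row, $H$ consists of the elements of $M$ whose fixed space has even dimension. The unique nontrivial suborbit is the set of singular points, on which $H$ is primitive.

Finally, ${\rm HS}$ and ${\rm Co}_3$ act on $176$ and $276$ equiangular lines (see [Ta]), and $H$ is the stabilizer of a nonzero vector on one of them. No two of the lines are orthogonal, so an element of $H$ fixes pointwise every line that it preserves. The group $H$ is primitive on the other lines, with stabilizer ${\rm M}_{10}$ or ${\rm U}_4(3)$, respectively. ∎

### 2.3. A reduction

The next two results are elementary and in the spirit of [PP], and we claim no novelty for them. Let $G,H,N,Z$ be as in Theorem 1, and assume that $|H|$ is neither $1$ nor a prime. Note that $H<H^g$ is impossible, since $H$ would then be non-maximal in $H^{g^2}$.

**Lemma 2.6.** *Any two distinct conjugates of $H$ generate $N$.*

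*Proof.* Let $K=\langle H_1,H_2\rangle$ for distinct conjugates $H_1,H_2$, and suppose some conjugate $H'$ is not contained in $K$. By maximality, $H'\cap K=H'\cap H''$ for every conjugate $H''\le K$. In particular $H'\cap H_1\le H_1\cap H_2$, and equality holds since both are maximal in $H_1$. So $H_1\cap H_2$ lies in every conjugate of $H$, whether or not it is contained in $K$. Hence $H_1\cap H_2=1$ and $|H|$ is prime, a contradiction. ∎

**Hypothesis (∗).** $N\le{\rm Sym}(\Delta)$ is a finite primitive group, $M=N_a$, and $H$ is a proper normal subgroup of $M$ such that:

- **(H1)** every proper subgroup of $N$ containing $H$ lies in $M$;
- **(H2)** $x^N\cap M\subseteq H$ for all $x\in H$;
- **(H3)** for each $b\ne a$, the stabilizer $H_b$ is a nontrivial core-free maximal subgroup of $H$.

For $b=a^g$ we write $H(b)=H^g$. By (H2), $H_b=H\cap H(b)$.

**Proposition 2.7.** *Either part 2 or 3 of Theorem 1 holds, or $N$ is finite, $H\cap Z=1$ and $(N/Z,HZ/Z)$ satisfies (∗).*

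*Proof.* Suppose $H\trianglelefteq N$ and take $H^g\ne H$. Then $N=HH^g$ and $H\cap H^g$ is a normal maximal subgroup of $H^g$, so $|N:H|$ is a prime $p$. As $H$ is core-free in $G$, part 2 holds.

Now assume $M=N_N(H)<N$. By Lemma 2.6, $M$ contains every proper overgroup of $H$ in $N$, and it contains no other $G$-conjugate of $H$. Therefore
$$H^g\cap M=H^g\cap H\quad\text{for all }g\in G.\tag{1}$$

Let $K$ be the core of $H$ in $N$. If $K\ne1$, choose $g\in G$ with $K\not\le H^g$. Then $K\not\le M^g$ by (1), so $N=KH^g$. It follows that $M=K(M\cap H^g)=H$ and that $|N:H|=|H^g:H\cap H^g|$ is finite. So part 3 holds.

Suppose $K=1$. No group is a product of two conjugate proper subgroups, so Theorem 2.1 applies to $N$ acting on the cosets of $H$. Hence $H$ is finite, and $H\cap H^x$ is core-free in $H$ for all $x\in N\setminus M$.

If $H$ had infinitely many $N$-conjugates, then infinitely many of them, say $H_1,H_2,\ldots$, would meet $H$ in the same subgroup $L\ne1$, and so would meet each other in $L$. Take a conjugate $H'$ not containing $L$. For some $i\ne j$ we have $H'\cap H_i=H'\cap H_j\le L$, and maximality in $H_i$ gives $L\le H'$, a contradiction. So $N$ is generated by a finite normal set of torsion elements, and it is finite by Dietzmann's lemma.

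Let $C$ be the core of $M$ in $N$. By (1), $C\cap H\le K=1$, so $C$ centralizes $H$ and its $N$-conjugates. Thus $C=Z$. If $M=HZ$ then part 3 holds, and otherwise $N/Z$ satisfies (∗) on the cosets of $M/Z$. ∎

*From here to the end of Section 7 we assume (∗).*

**Lemma 2.8.** *$N$ is almost simple. If $T$ is its socle and $M_0=M\cap T$, then $N=TH$ and $H\cap T<M_0$.*

*Proof.* Let $T$ be a minimal normal subgroup of $N$. Then $N=TH$ by (H1), so $M=M_0H$ and $H\cap T<M_0$. Thus $T$ is not regular, and it is the socle of $N$. If $T$ is not simple, then by the O'Nan–Scott theorem $N$ has simple diagonal type or preserves a product decomposition $\Delta=\Gamma^l$ with $l\ge2$.

In the diagonal case $M_0$ is simple, so $H\cap T=1$ and $[H,M_0]=1$. By (H1), $C_T(c)\le M_0$ for $1\neq c=(t,\ldots,t)\in M_0$. But $(t,1,\ldots,1)\notin M_0$, a contradiction.

In the product case $H$ is transitive on the $l$ coordinates. Let $b$ differ from $a$ only in the first coordinate. Then $H_b$ stabilizes that coordinate, so by maximality it is the full stabilizer and contains $H\cap T$. By (H3), $H\cap T=1$, and again $[H,M_0]=1$. This is impossible, since $H$ permutes the $l$ nontrivial direct factors of $M_0$ transitively. ∎

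## 3. Abelian socle

The linear space used below is a variant of the one introduced by Lee and Verret [LV, Section 3].

**Proposition 3.1.** *If ${\rm soc}(H)$ is abelian, then $(N,H)$ is in the first row of Table 1.*

*Proof.* Here $E={\rm soc}(H)=C_H(E)$ is an elementary abelian $p$-group and a minimal normal subgroup of $M$. It is regular on each $H$-orbit in $\Delta\setminus\{a\}$. So $|\Delta|\equiv1\pmod p$, and each $H_b$ is a complement to $E$.

We claim that all complements are conjugate in $H$. This is standard for soluble $H$. Otherwise, $E<H\cap T$ by the Schreier conjecture. Let $P\in{\rm Syl}_p(M_0)$, so that $P\in{\rm Syl}_p(T)$. Each nontrivial element of $E$ fixes only $a$, so $E$ is strongly closed in $P$. If $E<P$, then Theorem 2.3 shows that $\Omega_1(Z(P))$ lies in $E$ and is normalized by $M_0N_M(P)=M$, so it equals $E$. In either case $P\cap H\le C_H(E)=E$, so $E$ is a normal Sylow subgroup of $H\cap T$. Each complement $L$ to $E$ in $H$ equals $N_H(L\cap T)$, and the claim follows from the Schur–Zassenhaus theorem.

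Call the sets ${\rm Fix}(H(b)\cap H(c))$, for $b\ne c$, *lines*. If $d\ne e$ lie on this line, then $H(d)\cap H(e)=H(b)\cap H(c)$ by (H2) and comparison of orders. So we have a linear space. The lines on $a$ correspond to the $|E|$ complements, and $E$ permutes them regularly. Thus $N$ is flag-transitive and Theorem 2.4 applies.

If lines have two points, then $T={\rm L}_2(q)$ acts on the projective line, and $L=H\cap H(b)$ has the properties in Remark 1(a).

Suppose lines are longer. For a projective space, $p$ would have to be the characteristic, which does not divide the number of lines on a point. For a unital of order $q$, we have $|E|=q$, but there are $q^2$ lines on a point. So $M_0=D_{2(q+1)}$ with $q=2^f$, and $|E|=q+1$. As $C_M(M_0)=1$, we have $E\le M_0$. Hence $q+1$ is prime and $M/E$ is a cyclic $2$-group, in which $M_0/E$ is the subgroup of order $2$. Since $H>E$, we get $M_0\le H$, contrary to Lemma 2.8. ∎

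## 4. Nonabelian socle

From now on $S={\rm soc}(H)$ is a direct product of isomorphic nonabelian simple groups. By the Schreier conjecture and Lemma 2.8,
$$S\le H\cap T<M_0.\tag{2}$$
In particular $M_0$ is not simple, and $F^*(M_0)$ is not nilpotent. Write $S(b)={\rm soc}(H(b))$. We identify $\Delta$ with the set of $T$-conjugates of $S$, so that the group
$$A=C_{{\rm Aut}(T)}(S)$$
acts on $\Delta$ and fixes $a$.

**Lemma 4.1.** *Let $b\ne a$.*

*(i) $H=SH_b$, and the stabilizers of $b$ in the simple factors of $S$ are pairwise isomorphic.*

*(ii) $M_0$ is not base-two in $T$.*

*(iii) If $S$ has at most four simple factors, then $S_b\ne1$ and $H_b=N_H(S_b)$. In particular, $S_b$ is self-normalizing in $S$.*

*(iv) Every proper subgroup of $T$ containing $S$ lies in $M_0$. In particular, $M_0$ is maximal in $T$.*

*Proof.* The group $H$ is faithful and primitive on $b^H$, so $H=SH_b$. Either $S$ is minimal normal in $H$, in which case $H_b$ permutes its factors transitively, or $S$ is the product of two regular normal subgroups. This gives (i).

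If $S_b=1$, then $H$ has twisted wreath type on $b^H$, so $H_b\cong H/S$ is insoluble. By the Schreier conjecture, this cannot happen if $H_b\cap T=1$ or if $S$ has at most four factors. Parts (ii) and (iii) follow, using the maximality of $H_b$.

For (iv), suppose $S\le K<T$ and $g\in K\setminus M$, and put $b=a^g$. The group $X=\langle S,S(b)\rangle\le K$ is normalized by $SH_b=H$ but is not normal in $N$. By (H1), $X\le M$. So $S(b)$ fixes $a$, contrary to (H3). ∎

The following is our main tool. Whenever we apply it, $S$ will visibly have at most four factors.

**Proposition 4.2.** *If $S$ has at most four simple factors, then $|A|$ and $|S|$ are coprime.*

*Proof.* Suppose a prime $p$ divides both orders, and let $c\in A$ have order $p$. By Lemma 4.1(iv), $C_T(c)\le M_0$.

We first show that ${\rm Fix}(c)=\{a\}$. Suppose $c$ fixes $b\ne a$. Then $c$ normalizes $S(b)$, and it does not centralize it because $S(b)\not\le M_0$. By Theorem 2.2 applied to $S(b)\langle c\rangle$, the element $c$ is conjugate to $cz$ for some $1\ne z\in C_{S(b)}(c)$. Now $z\in M_0$, so $z\in H$ by (H2).

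If $cz$ fixes $d\ne a$, then it normalizes $S_d$. Since $c$ centralizes $S_d$, we get $z\in N_H(S_d)=H_d$. Therefore
$${\rm Fix}(cz)\subseteq{\rm Fix}(c)\cap{\rm Fix}(z).$$
As $c$ and $cz$ have equally many fixed points, ${\rm Fix}(c)\subseteq{\rm Fix}(z)$. But ${\rm Fix}(c)$ contains $b^S=b^H$, on which $H$ is faithful. So $z=1$, a contradiction.

It follows that $|\Delta|\equiv1\pmod p$, so $M_0$ contains some $P\in{\rm Syl}_p(T)$. Each nontrivial element of $P\cap A$ fixes only $a$, so $P\cap A$ is strongly closed. By (H2), so is $P\cap H\neq1$. These two subgroups meet trivially since $C_H(S)=1$. Hence $P\cap A=1$ by Theorem 2.3, and the normal subgroup $A\cap T$ of $M_0$ is a $p'$-group.

Finally, Theorem 2.2 applied to $T\langle c\rangle$ gives $t\in T$ such that $c^t\ne c$ commutes with $c$. Then $c^t$ fixes $a$, so $t\in M_0$. Thus $c^{-1}c^t$ is an element of order $p$ in $A\cap T$, a contradiction. ∎

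**Lemma 4.3.** *Suppose $S$ is a product of at most four groups of Lie type in characteristic $p$, with Borel subgroup $B=UD$, where $U=O_p(B)$ and $D$ is a Cartan subgroup. Then $gsg^{-1}s^{-1}\in M_0$ for all $g\in N_T(U)$ and $s\in B$.*

*Proof.* We must show that $B$ fixes $b=a^g$, and we may assume $b\ne a$. Put $X=S_b$, which contains $U$. By the Bruhat decomposition, $Y=\langle U^X\rangle$ is generated by conjugates $U^n$ with $n$ monomial, so $D$ normalizes $Y$. By the Frattini argument, $X=Y(X\cap D)$. Thus $D$ normalizes $X$, and $D\le X$ by Lemma 4.1(iii). ∎

**Lemma 4.4.** *If $T$ is of Lie type, then $M_0$ is not the centralizer of a field, graph or graph-field automorphism of prime order.*

*Proof.* Suppose it is, and let $k$ be the order. By Proposition 4.2, $k$ does not divide $|S|$. So $k$ is odd and $M_0$ is a subfield subgroup.

Suppose first that $M_0$ is none of ${\rm Sp}_4(2)$, $G_2(2)$, ${}^2G_2(3)$, ${}^2F_4(2)$. Then $M_0/S$ is a $k$-group of diagonal automorphisms of $S$. It is trivial because $k\nmid|S|$, contrary to (2).

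In the four remaining cases $k\ge7,5,5,7$, respectively. Every nontrivial class of $T$ then has size greater than $2^{27}$, $2^{29}$, $3^{19}$, $2^{76}$, respectively (see [BT, Section 2.3] for the last three). These numbers exceed $|M_0|^2$, contrary to Lemma 4.1(ii). ∎

## 5. Alternating and sporadic groups

**Proposition 5.1.** *If $T={\rm Alt}_n$, then $(N,H)$ is in the second row of Table 1.*

*Proof.* By (2), $n\ge7$ and $M_0\neq{\rm Alt}_{n-1}$. If $M_0$ is any other intransitive maximal subgroup, then a transposition centralizes $S$, contrary to Proposition 4.2.

Suppose $M_0$ is imprimitive with blocks of size $m$. Then $m\ge5$ and $S$ fixes each block, so there are two blocks by Lemma 4.1(iv). By (H2), $H$ contains all double transpositions in $M$. Hence $H\cap T$ is the group of even permutations fixing both blocks. The factors of $S$ are not semiregular on $\Delta\setminus\{a\}$, so they are not both normal in $H$. Thus $H$ is as in Remark 1(b). If $m$ were even, then a product of two disjoint $m$-cycles in $H\cap T$ would be conjugate to an element interchanging the blocks, contrary to (H2). So $m$ is odd.

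If $M_0$ is primitive, then it is base-two for $n>12$ by [BGS1]. For $n\le12$, (2) leaves only $(n,M_0)=(9,{\rm L}_2(8).3)$ and $(10,{\rm M}_{10})$, with $H\cap T=S$. Let $g$ be a $3$-cycle and $b=a^g$. For $x\in S_b$, the element $gxg^{-1}x^{-1}$ lies in $S$ by (H2) and moves at most six points. Nontrivial elements of $S$ fix at most two points, so $S_b\le C_S(g)$ and $|S_b|\le3$. Since $9$ divides $|S|$, this contradicts Lemma 4.1(iii). ∎

**Proposition 5.2.** *$T$ is not a sporadic group.*

*Proof.* Discard the maximal subgroups that violate (2), those with $(|C_T(S)|,|S|)>1$, and those shown to be base-two in [BOW]. Every remaining pair $(T,M_0)$ appears in one of the following five cases.

*Case 1: $S$ has an overgroup $K<T$ not contained in $M_0$.* This contradicts Lemma 4.1(iv).

| $T$ | $M_0$ | $K$ |
|---|---|---|
| ${\rm M}_{12}$ | ${\rm M}_{10}{:}2$ | ${\rm M}_{11}$ |
| ${\rm M}_{22}$ | ${\rm M}_{10}$ | $2^4{:}{\rm Alt}_6$ |
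| ${\rm M}_{23}$, ${\rm HS}$ | ${\rm L}_3(4){:}2$ | ${\rm M}_{22}$ |
| ${\rm M}_{24}$ | ${\rm M}_{22}{:}2$, ${\rm L}_3(4){:}{\rm Sym}_3$ | ${\rm M}_{23}$ |
| ${\rm Co}_3$ | ${\rm U}_4(3).2^2$, ${\rm L}_3(4).D_{12}$ | ${\rm McL}$ |
| ${\rm Co}_3$ | ${\rm U}_3(5){:}{\rm Sym}_3$ | ${\rm HS}$ |
| ${\rm Co}_2$ | ${\rm U}_4(3).D_8$ | ${\rm U}_6(2)$ |
| ${\rm Co}_1$ | ${\rm U}_6(2){:}{\rm Sym}_3$ | ${\rm Co}_2$ |
| ${\rm HN}$ | $({\rm Alt}_6)^2.D_8$ | ${\rm Alt}_{12}$ |

*Case 2: an outer involution centralizes $M_0$.* This contradicts Proposition 4.2. The pairs are $({\rm J}_2,{\rm L}_3(2){:}2)$, $({\rm HS},{\rm Sym}_8)$, $({\rm Suz},{\rm J}_2{:}2)$, $({\rm Suz},{\rm M}_{12}{:}2)$ and $({\rm Fi}_{22},\Omega_8^+(2){:}{\rm Sym}_3)$.

*Case 3: $|M_0:S|$ is prime and a $T$-class meets both $S$ and $M_0\setminus S$.* Here $H\cap T=S$, so this contradicts (H2). For each triple $(T,M_0,m)$ below, $T$ has a single class of cyclic subgroups of order $m$, and both $S$ and $M_0\setminus S$ contain elements of order $m$:
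$$({\rm M}_{11},{\rm M}_{10},4),\quad({\rm M}_{11},{\rm Sym}_5,2),\quad({\rm J}_3,{\rm L}_2(16){:}2,2),\quad({\rm McL},{\rm L}_3(4){:}2,2),$$
$$({\rm O'N},{\rm L}_3(7){:}2,2),\quad({\rm Ru},{}^2F_4(2),16),\quad({\rm HN},{\rm U}_3(8){:}3,9),\quad({\rm Th},{}^3D_4(2){:}3,21).$$
Four more pairs belong to this case.

- For $({\rm M}_{24},{\rm M}_{12}{:}2)$ and $({\rm Co}_2,{\rm U}_6(2){:}2)$, the group $S$ meets every class of involutions of $T$.
- For $({\rm Ru},{\rm U}_3(5){:}2)$, every involution of $M_0$ commutes with an element of order $3$, and only one class of involutions in $T$ has this property.
- For $({\rm Co}_2,{\rm HS}{:}2)$, the character of degree $23$ takes the values $-9,7,-1$ on the three classes of involutions. Its restriction $1+22$ shows that the classes 2B and 2D of ${\rm HS}{:}2$ fuse.

*Case 4: $({\rm Fi}_{23},{\rm Sym}_{12})$, $({\rm Fi}_{23},{\rm P}\Omega_8^+(3){:}{\rm Sym}_3)$ and $({\rm Fi}_{22},{\rm Sym}_{10})$.* Here $M_0$ contains four commuting $3$-transpositions whose product lies in $S$, while the product of any three of them lies outside $H$. All products of three distinct commuting $3$-transpositions are conjugate in $T$.

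In ${\rm Fi}_{23}$, our four transpositions lie in a heptad with trivial product, so their product is also a product of three. This contradicts (H2). The same holds in ${\rm Fi}_{22}$ unless they lie in a hexad. In that event five disjoint transpositions of ${\rm Sym}_{10}$ lie in one hexad, and their product is a $3$-transposition. This is impossible, since two fixed-point-free involutions in ${\rm Sym}_{10}$ can have a product of order $5$.

*Case 5: $({\rm He},{\rm Sp}_4(4){:}2)$.* Here $M/S$ is cyclic of order $2$ or $4$, so $H=S$ by (2). The subdegrees are $1,136,136,425,1360$ (see [PS]). So $H$ has an orbit of length $425$, but it has no maximal subgroup of that index. ∎

## 6. Classical groups

Let $T$ be a classical group over $\mathbb F_q$ of characteristic $p$, with natural module $V$, and assume $T$ is not isomorphic to an alternating group.

**Proposition 6.1.** *$(N,H)$ is in the third row of Table 1.*

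By Aschbacher's theorem, the maximal subgroup $M_0$ lies in one of the classes $\mathcal C_1,\ldots,\mathcal C_8,\mathcal S$ described in [KL]. We may replace $(N,H)$ by its image under any automorphism of $T$. Parabolic subgroups and the class $\mathcal C_6$ are excluded by (2). Lemma 4.4 excludes $\mathcal C_5$, and also $\mathcal C_8$ when $T$ is linear. The next five lemmas handle the other cases.

**Lemma 6.2.** *$M_0\notin\mathcal C_1$.*

*Proof.* For even $q$, the stabilizer of a nonsingular vector in an orthogonal group is simple. So we may assume $M_0$ stabilizes a decomposition $V=V_1\perp V_2$. If $q$ is odd, then $(-1)\oplus1$ induces an involution in $A$.

If $q$ is even, the isometry groups of the summands have no common nonabelian composition factor. So $S$ acts trivially on one summand, whose isometry group therefore embeds in $A$. This group either has even order or is ${\rm GU}_1(q)$, and in the latter case the prime divisors of $q+1$ divide $|S|$. Each possibility contradicts Proposition 4.2. ∎

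**Lemma 6.3.** *If $M_0\in\mathcal C_2$, then it is ${\rm Aut}(T)$-conjugate to a member of $\mathcal C_8$.*

*Proof.* The group $S$ fixes each summand of the decomposition. By Lemma 4.1(iv), the stabilizer in $T$ of one summand lies in $M_0$, so the decomposition is $V=V_1\perp V_2$. Considering scalars on $V_1$, Proposition 4.2 shows that $q$ is even and $T$ is symplectic or orthogonal. It also gives $S=S_1\times S_2$ with $S_i=\Omega(V_i)'$.

Put $m=\dim V_i$. If $m=2$, then $T={\rm Sp}_4(q)$ and a graph automorphism maps $M_0$ to ${\rm O}_4^+(q)$. Suppose $m\ge4$ and define $\phi:V_1\to V_2$ as follows.

- In the orthogonal case, $\phi(x)=(x,u_1)w_1$, with $u_1$ nonsingular and $w_1\ne0$ singular.
- In the symplectic case, $\phi(x)=(x,u_1)w_1+(x,u_2)w_2$, with $(u_1,u_2)=1$ and $w_1,w_2$ independent and orthogonal.

The graph $\Gamma$ of $\phi$ is isometric to $V_1$, so $b=\{\Gamma,\Gamma^\perp\}$ is a point of $\Delta$. Since $\Gamma\cap V_1\ne0=\Gamma^\perp\cap V_1$, the group $S_b$ fixes $\Gamma$. Thus $(S_1)_b$ is the pointwise stabilizer of the $u_i$, and $(S_2)_b$ is that of the $w_i$.

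If the $S_i$ are simple, then $O_2((S_1)_b)=1\ne O_2((S_2)_b)$. If the $V_i$ have type ${\rm O}_4^+$, then the stabilizer of $b$ is trivial in each simple factor of $S_1$ and has order $q$ in each simple factor of $S_2$. Both outcomes contradict Lemma 4.1(i). ∎

**Lemma 6.4.** *$M_0\notin\mathcal C_3$.*

*Proof.* If $M_0$ has type ${\rm GL}_m^\epsilon(q^k)$ or ${\rm GU}_m(q)$, the scalars of the extension field give a nontrivial subgroup of $A$ whose prime divisors divide $|S|$. So by Proposition 4.2, $M_0$ has type ${\rm Sp}_m(q^k)$ or ${\rm O}_m(q^k)$. Let $F=\mathbb F_{q^k}$, and let $\beta$ be the $F$-bilinear form whose trace is the form on $V$.

Choose a singular vector $v\neq0$ and a Borel subgroup $B=UD$ of $S$ stabilizing $Fv$. Consider the maps
$$g:x\mapsto x+f(\beta(x,v))v,\qquad f(y)=\sum_{i=0}^{k-1}c_iy^{q^i},$$
where the form ${\rm Tr}(yf(z))$ on $F$ is symmetric if $T$ is symplectic and alternating if $T$ is orthogonal. These maps lie in $T$ and centralize $U$. They fix $Fv$ pointwise, so such a map lies in $M_0$ only if it is $F$-linear.

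We can choose $g$ with $c_1\ne0$. Conjugation by an element of $B$ that scales $v$ by $\lambda$ multiplies $c_1$ by $\lambda^{1+q}$, and every square $\lambda\in F^\times$ occurs. By Lemma 4.3, $(q^k-1)/(2,q-1)$ divides $q+1$. Hence $k=2$ and $q\le3$. If $q=3$, a scalar of order $4$ in $F$ induces an involution in $A$. So $q=2$ and $m\ge4$.

Type ${\rm O}_4^+(4)$ is conjugate under triality to type ${\rm O}_4^-(2)\wr{\rm Sym}_2$, which was excluded in the proof of Lemma 6.3. In the other cases $N$ acts linearly on $V$, and $M$ is the stabilizer of $\{J,J+1\}$, where $J$ is a scalar of order $3$ in $F$.

Suppose there is a totally singular $F$-subspace $W$ with basis $w_1,w_2$. Put
$$\theta(x)=\beta(x,w_1)^2w_1+\beta(x,w_2)^2w_2.$$
Then $g=1+\theta\in T$ and $J^g=J+\theta$. For $b=a^g$, the group $H_b$ preserves $\{\theta,\theta+1\}$, so it centralizes the nilpotent map $\theta$ and stabilizes its image $W$. By maximality, $H_b=H_W$. But $S_W$ induces at least ${\rm SL}_2(4)$ on $V/W^\perp$, so it cannot preserve the nondegenerate Hermitian form $\beta(x,\theta(y))$. This is a contradiction.

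There remains $T=\Omega_8^-(2)$ with $M_0={\rm L}_2(16).2$ and $|\Delta|=24192$. As $M/S$ is a cyclic $2$-group, $H=S$ by (2). A subgroup of order $17$ has the same normalizer in $M_0$ and $T$, so it fixes only $a$. A subgroup of order $5$ has normalizers of orders $60$ and $720$, so it fixes $12$ points. Each maximal subgroup of $S$ has index at most $136$ and order divisible by $5$ or $17$. Hence $|\Delta|\le1+11\cdot136$, which is false. ∎

**Lemma 6.5.** *$M_0\notin\mathcal C_4\cup\mathcal C_7$.*

*Proof.* The group $S$ preserves each tensor factor. If $S$ preserved a tensor decomposition with three or more factors, regrouping them would give an overgroup contradicting Lemma 4.1(iv). Together with Proposition 4.2, this gives $V=V_1\otimes V_2$ and $S=S_1\times S_2$, where $S_i$ is the simple classical group on $V_i$. We may assume $\dim V_1\ge3$.

Write $V_1=W\oplus W'$ with nonzero summands, orthogonal if there is a form. The stabilizer $K$ of both summands in $S_1$ is not a $p$-group. Choose $x\in\Omega(V_2)'$ whose centralizer in $S_2$ is a $p$-group: a regular unipotent element will do, or an element of order $4$ in ${\rm Sp}_4(2)'$. Let $g\in T$ act as $1\otimes x$ on $W\otimes V_2$ and trivially on $W'\otimes V_2$, and set $b=a^g$.

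If $s\in S_2$ fixes $b$, then $gsg^{-1}s^{-1}$ lies in $M_0$ and fixes $W'\otimes V_2$ pointwise. It therefore has the form $y\otimes1$, which forces $s\in C_{S_2}(x)$. So $b\ne a$ and $(S_2)_b$ is a $p$-group. But $K$ centralizes $g$, so $K\le(S_1)_b$. This contradicts Lemma 4.1(i). ∎

**Lemma 6.6.** *If $T={\rm Sp}_d(q)$ and $M_0={\rm O}_d^\pm(q)$ with $q$ even, then $q=2$ and $H=\Omega_d^\pm(2)$.*

*Proof.* Let $B=UD$ be a Borel subgroup of $S$ stabilizing the singular point $\langle v\rangle$. A transvection $g\in T$ with centre $\langle v\rangle$ centralizes $U$. If $q>2$, some $s\in B$ scales $v$ nontrivially, and then $gsg^{-1}s^{-1}$ is a nontrivial transvection with singular centre. It is not in $M_0$, contrary to Lemma 4.3. So $q=2$ and $N=T$, and $H=S$ by (2). ∎

**Lemma 6.7.** *$M_0\notin\mathcal S$.*

*Proof.* The members of $\mathcal S$ that are not base-two are listed in [BGS2, Theorem 1]. Those that are not simple are among the five cases below. In each, $H\cap T=S$ and $|M:H|=2$.

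*(a) ${\rm M}_{10}<{\rm U}_3(5)$.* The group $T$ has one class of elements of order $4$, and it meets both $S$ and $M_0\setminus S$. This contradicts (H2).

*(b) ${\rm Sym}_9<\Omega_7(3)$.* Here $V$ is the fully deleted permutation module twisted by the sign. Involutions of cycle types $2^3$ and $2^4$ both have a $4$-dimensional $(-1)$-eigenspace. So they are conjugate in $T$, contrary to (H2).

*(c) ${\rm U}_4(3).2<{\rm U}_6(2)$.* This rank $3$ action has subdegrees $1,567,840$. No almost simple group with socle ${\rm U}_4(3)$ has a primitive action of degree $420$ or $840$.

*(d) $G_2(2)<{\rm Sp}_6(2)$.* Here $|\Delta|=120$ and $H={\rm U}_3(3)$ has primitive degrees $28,36,63$. So its nontrivial orbits have lengths $28,28,63$, and an element $x\in H$ of order $8$ fixes at least three points. But $|C_T(x)|=16$ and $H$ has $1512$ elements of order $8$, so (H2) gives $|{\rm Fix}(x)|\le16\cdot1512/12096=2$.

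*(e) ${\rm Sym}_{d+2}<{\rm Sp}_d(2)$, with $d\ge8$ divisible by $4$.* Here $H={\rm Alt}_{d+2}$. Vectors are even subsets modulo complementation, and the transvections in $M$ are the transpositions. Let $g$ be the product of the transvections with centres $\{1,2,3,4\}$ and $\{3,4,5,6\}$. The transvections in $M\cap M^g$ generate
$${\rm Sym}\{3,4\}\times{\rm Sym}\{1,2,5,6\}\times{\rm Sym}\{7,\ldots,d+2\}.$$
The stabilizer of $a^g$ in $H$ normalizes this group, so it is properly contained in the stabilizer of $\{3,4\}$. This contradicts (H3). ∎

This completes the proof of Proposition 6.1.

## 7. Exceptional groups

**Proposition 7.1.** *$T$ is not an exceptional group of Lie type.*

Suppose that it is. We first cut down the possibilities for $M_0$, using the base-size results of Burness and Thomas.

**Lemma 7.2.** *One of the following holds:*

*(i) $M_0$ has maximal rank, and $(T,\text{type of }M_0)$ is $(E_8(q),A_8^\epsilon(q))$, $(E_7(q),A_7^\epsilon(q))$, $(F_4(q),{}^3D_4(q))$ or $(G_2(q),A_2^\epsilon(q))$.*

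*(ii) $(T,M_0)$ is $(F_4(2),{\rm L}_4(3).2)$, $(G_2(5),{\rm U}_3(3){:}2)$, $({}^2F_4(2)',{\rm L}_3(3){:}2)$ or $({}^2F_4(2)',{\rm Alt}_6.2^2)$.*

*Proof.* Parabolic subgroups violate (2). The maximal rank subgroups are listed in [LSS], and we discard those shown to be base-two in [BT, Proposition 4.2]. Apart from (i), the others are excluded as follows.

- If the type has two semisimple factors of different kinds, or is $A_1(q)^2$ in $G_2(q)$, then either $|A|$ is even or (2) fails.
- The same is true for $D_8(q)$ in $E_8(q)$, for $B_4(q)$ in $F_4(q)$, and for $2\times{\rm L}_2(q)$ in ${}^2G_2(q)$.
- For $D_4(q)$ in $F_4(q)$, the group $S$ lies in a subgroup of type $B_4(q)$, contrary to Lemma 4.1(iv).
- The remaining types are $E_6^\epsilon(q).(q-\epsilon)$, $D_5^\epsilon(q).(q-\epsilon)$, $D_4(q).(q-\epsilon)^2$, ${}^3D_4(q).(q^2+\epsilon q+1)$ and $A_2^\epsilon(q).(q^2+\epsilon q+1)$. The displayed torus lies in $A$ and its prime divisors divide $|S|$, so it is trivial by Proposition 4.2. Then $(q,\epsilon)=(2,+)$ and $S$ lies in a parabolic subgroup, contrary to Lemma 4.1(iv).

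All other maximal subgroups are described in [BT, Theorem 5.1 and Section 8]. Lemma 4.4 removes the subfield and twisted subgroups, the types $F_4$ and $C_4$ in $E_6^\epsilon(q)$, and $G_2(q)$ and ${\rm PGL}_3^\epsilon(q)$ in ${}^3D_4(q)$. Any other subgroup of Type I, III or IV in the sense of [BT] violates (2), has $|C_T(S)|$ even, or is base-two by [BT, Proposition 5.5]. By [BT, Theorem 7.1], a subgroup of Type V is base-two unless it is the simple group ${\rm Fi}_{22}<{}^2E_6(2)$ or is ${\rm L}_4(3).2<F_4(2)$.

The small groups in [BT, Section 2.4.4] are excepted from these base-size results. Their maximal subgroups are listed in [At], and they contribute only the last three pairs in (ii). ∎

**Lemma 7.3.** *Case (i) does not occur.*

*Proof.* Write $T=(\bar G_\sigma)'$. After applying a graph automorphism if necessary, $M_0$ normalizes a $\sigma$-stable subsystem subgroup $\bar M$ whose root system $\Psi$ consists of long roots. Fix a $\sigma$-stable Borel subgroup $\bar U\bar D$ of $\bar M$, with $\bar D$ a $\sigma$-stable maximal torus, and let $B=UD$ be the corresponding Borel subgroup of $S$.

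The roots of $\bar G$ outside $\Psi$ that are dominant for $\Psi$ are the following fundamental weights of $\Psi$:
$$A_8:\ \omega_3,\omega_6;\qquad A_7:\ \omega_4;\qquad D_4:\ \omega_1,\omega_3,\omega_4;\qquad A_2:\ \omega_1,\omega_2.$$
Their root subgroups centralize $\bar U$ and commute with each other modulo $\bar U$. Let $\gamma$ be one of these roots and let $e$ be the length of its $\sigma$-orbit. Let $\bar Y$ be the unipotent group generated by $\bar U$ and the root subgroups for this orbit.

An element that normalizes $\bar M$ and centralizes $\bar U$ induces an inner automorphism of $\bar M$, so it lies in $\bar M$, since $\bar M$ has maximal rank. Hence $N_{\bar Y}(\bar M)=\bar Y\cap\bar M=\bar U$. By the Lang–Steinberg theorem, $\bar Y_\sigma/U\cong\mathbb F_{q^e}$, with $D$ acting through $\gamma$. Since $\gamma$ is a fundamental weight, $\gamma(D)=\mathbb F_{q^e}^\times$. By Lemma 4.3 this action is trivial, so $q^e=2$.

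Thus $N=T$, and $H=S$ is ${\rm L}_9(2)<E_8(2)$, ${\rm L}_8(2)<E_7(2)$ or ${\rm U}_8(2)<E_7(2)$. Here we use the configuration from the proof of [BT, Lemma 4.10]. Let $P^\pm$ be the opposite maximal parabolic subgroups of $S$ defined by $\pm\gamma$. Let $K$ be the derived group of their common Levi factor, so that $K$ is ${\rm L}_3(2)\times{\rm L}_6(2)$, ${\rm L}_4(2)^2$ or ${\rm L}_4(4)$, respectively. The natural module of $S$ has exactly two proper nonzero $K$-submodules. By the tables in [BHR], the only maximal overgroups of $K$ in $S$ are $P^+$, $P^-$ and possibly $N_S(K)$.

The root subgroups for $\pm\gamma$ give involutions $x,y\in T$ that generate a group $J\cong{\rm Sym}_3$ centralizing $K$. For $j\in J$, let $L_j$ be the stabilizer of $a^j$ in $H$. We have $x,y\notin M$, and they centralize $P^+$ and $P^-$, respectively. So $L_x=P^+$ and $L_y=P^-$. In particular $a^x\ne a^y$, so $xy\notin M$. The third involution $z\in J$ induces the reflection in $\gamma$, which does not preserve $\Psi$, so $z\notin M$. Hence $L_j$ is a maximal overgroup of $K$ in $S$ for all $j\ne1$.

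Each involution $u\in J$ normalizes $L_u=H\cap H^u$. Suppose $L_u=L_j$ with $j\notin\{1,u\}$. Then $L_u$ fixes $a^j$ and $a^{ju}$, and one of $j,ju$ is an involution $u'\ne u$. So $L_u=L_{u'}$ is normalized by $J$ and fixes all of $a^J$, which gives $P^+=P^-$. This is absurd. Therefore $L_x,L_y,L_z,L_{xy}$ are four distinct maximal overgroups of $K$, a contradiction. ∎

**Lemma 7.4.** *Case (ii) does not occur.*

*Proof.* For $F_4(2)$, we have $|\Delta|=272957440$, and $T$ has rank $94$ by the proof of [BT, Lemma 7.6]. So $S$ has at most $188$ orbits, and one of them has length greater than $|S|/5=1213056$. Then $|S_b|\le4$ for some $b$, contrary to Lemma 4.1(iii).

The group $G_2(5)$ has one class of involutions, so ${\rm U}_3(3){:}2$ violates (H2).

Let $T={}^2F_4(2)'$. In both cases $N=T$. If $S={\rm L}_3(3)$, then $T$ has degree $1600$ and rank $4$. So $H=S$ has at most six nontrivial orbits, each of length at most $234$, and this is too few.

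If $S={\rm Alt}_6$, then $|H:S|\le2$, and each core-free maximal subgroup of $H$ contains an element of order $3$, $5$ or $8$. There are at most $404$ such elements in $H$, and their centralizers in $T$ have order at most $108$. Since $404^2\cdot108<17971200=|T|$, some $H\cap H^g$ contains none of them. This contradicts (H3). ∎

This completes the proof of Proposition 7.1.

## 8. Proofs of the main theorems

*Proof of Theorem 1.* If parts 1–3 fail, then Proposition 2.7 shows that $N$ is finite, $H\cap Z=1$ and $(N/Z,HZ/Z)$ satisfies (∗). By Lemma 2.8 and Propositions 3.1, 5.1, 5.2, 6.1 and 7.1, this pair is in Table 1. ∎

*Proof of Theorem 2.* We start with sufficiency, which is clear in part 1. In part 2, every $G$-conjugate of $H$ is a $T$-conjugate, so we can apply [BT, Theorem 2] or Lemma 2.5. In part 3, $TH$ is extremely primitive and the $G$-conjugates of $H$ form two $T$-classes. On the second class, $H$ has orbit lengths $6$, $6$, $5+6$, $12$ and $50+126$, respectively, and it is primitive on each orbit.

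Conversely, suppose $G$ has primitive subconstituents and $|H|$ is composite. By Lemma 2.6, $N=\langle H^G\rangle=TH$. As $Z(N)=1$, Theorem 1 shows that $(N,H)$ is extremely primitive or is in Table 1. So we may assume $G\ne TN_G(H)$.

The group $M=N_N(H)$ contains only one $G$-conjugate of $H$, and $M=N_N(M_0)$ where $M_0=M\cap T$. Hence $G$ does not preserve the $T$-class of $M_0$. By [BT, Table 1] and Table 1, either part 3 holds or we are in one of the following three cases.

*(a) $(T,M_0)=({\rm L}_3(4),{\rm Alt}_6)$.* The permutation characters for two different classes have the form $1+20+35$, with different constituents of degree $35$. So $M_0$ has exactly two orbits on another class of $56$ subgroups. These are primitive $H$-orbits, so their lengths lie in $\{6,10,15,36,45\}$. No two such numbers have sum $56$.

*(b) $(T,M_0)=({\rm U}_4(3),{\rm L}_3(4))$.* Here $H$ is primitive on a suborbit of length $105$, so it interchanges the two classes of maximal parabolic subgroups of ${\rm L}_3(4)$. Its faithful primitive degrees up to $162$ therefore lie in $\{56,105,120\}$. The other class has $162$ members, and $162$ is not a sum of these numbers.

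*(c) $(G,H)=({\rm HS}.2,{\rm U}_3(5))$.* Let $P\in{\rm Syl}_5(H)$. Then $N_G(P)/P$ is a subgroup of order $32$ in ${\rm GL}_2(5)$, and $N_H(P)=P{:}8$ is the only maximal overgroup of $P$ in $H$. For each $g\in N_G(P)\setminus T$ we get $N_H(P)=H\cap H^g=N_H(P)^g$. So $N_G(P)/P$ normalizes a cyclic subgroup of order $8$. This is impossible, since such a subgroup has normalizer of order $48$ in ${\rm GL}_2(5)$. ∎

Corollary 3 follows from Theorem 2 and [BT, Theorem 1].

## References

[At] J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.

[BDDKLS] F. Buekenhout, A. Delandtsheer, J. Doyen, P.B. Kleidman, M.W. Liebeck and J. Saxl, Linear spaces with flag-transitive automorphism groups, *Geom. Dedicata* 36 (1990).

[BGS1] T.C. Burness, R.M. Guralnick and J. Saxl, On base sizes for symmetric groups, *Bull. Lond. Math. Soc.* 43 (2011).

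[BGS2] T.C. Burness, R.M. Guralnick and J. Saxl, Base sizes for $\mathcal S$-actions of finite classical groups, *Israel J. Math.* 199 (2014).

[BHR] J.N. Bray, D.F. Holt and C.M. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, Cambridge University Press, 2013.

[BL] T.C. Burness and M. Lee, On the classification of extremely primitive affine groups, arXiv:2107.04302.

[BOW] T.C. Burness, E.A. O'Brien and R.A. Wilson, Base sizes for sporadic simple groups, *Israel J. Math.* 177 (2010).

[BPS1] T.C. Burness, C.E. Praeger and Á. Seress, Extremely primitive classical groups, *J. Pure Appl. Algebra* 216 (2012).

[BPS2] T.C. Burness, C.E. Praeger and Á. Seress, Extremely primitive sporadic and alternating groups, *Bull. Lond. Math. Soc.* 44 (2012).

[BT] T.C. Burness and A.R. Thomas, The classification of extremely primitive groups, arXiv:2005.11553.

[FF] R.J. Flores and R.M. Foote, Strongly closed subgroups of finite groups, *Adv. Math.* 222 (2009).

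[Fo] R. Foote, A characterization of finite groups containing a strongly closed 2-subgroup, *Comm. Algebra* 25 (1997).

[Gl] G. Glauberman, Central elements in core-free groups, *J. Algebra* 4 (1966).

[GR] R.M. Guralnick and G.R. Robinson, On extensions of the Baer–Suzuki theorem, *Israel J. Math.* 82 (1993).

[HKS] C. Hering, W.M. Kantor and G.M. Seitz, Finite groups with a split BN-pair of rank 1. I, *J. Algebra* 20 (1972).

[KL] P.B. Kleidman and M.W. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge University Press, 1990.

[LSS] M.W. Liebeck, J. Saxl and G.M. Seitz, Subgroups of maximal rank in finite exceptional groups of Lie type, *Proc. London Math. Soc.* 65 (1992).

[LV] M. Lee and G. Verret, Extremely primitive groups and linear spaces, arXiv:2211.02198.

[Man] W.A. Manning, Simply transitive primitive groups, *Trans. Amer. Math. Soc.* 29 (1927).

[MPS] A. Mann, C.E. Praeger and Á. Seress, Extremely primitive groups, *Groups Geom. Dyn.* 1 (2007), 623–660.

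[PP] D.V. Pasechnik and C.E. Praeger, On transitive permutation groups with primitive subconstituents, *Bull. London Math. Soc.* 31 (1999), 257–268.

[PS] C.E. Praeger and L.H. Soicher, *Low Rank Representations and Graphs for Sporadic Groups*, Cambridge University Press, 1997.

[Sa] J. Saxl, On finite linear spaces with almost simple flag-transitive automorphism groups, *J. Combin. Theory Ser. A* 100 (2002).

[Ta] D.E. Taylor, Regular 2-graphs, *Proc. London Math. Soc.* 35 (1977).
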